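# A short proof of the Fehér–Marshall theorem on the dual of the deformed $BC_n$ Sutherland system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Marshall found Darboux coordinates on a reduction of the Heisenberg double of $\mathrm{SU}(2n)$ in which a natural Hamiltonian takes Ruijsenaars–Schneider–van Diejen form. We give a short, self-contained proof. On the constraint surface the Hamiltonian is an affine function of the squared length of one vector. One block determinant gives the spectral measure needed to compute that length. The angles commute because complex conjugation reverses the symplectic form. The Lax matrix is never computed.

## 1. Introduction

### Previous results

Following Marshall [6], Fehér and Görbe [3] obtained a deformation of the trigonometric $BC_n$ Sutherland system by reducing the Heisenberg double of $\mathrm{SU}(2n)$. Fehér and Marshall [1] found its action-angle dual. Their main result has two parts: certain spectral variables $(\lambda,\theta)$ are Darboux coordinates [1, Theorem 3.2], and the dual Hamiltonian has an explicit form in these coordinates [1, Theorem 3.3].

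To my knowledge, [1] contains the only proof. The sequel [2] builds on it to determine the range of $\lambda$ and the global phase space when the parameters satisfy $|u|\ne|v|$. Chalykh and Ryan [8] treat the complex five-parameter van Diejen system, for generic parameters, using double affine Hecke algebras. The present system is a limiting case of that one.

### What is new

The contribution is the proof. It replaces each of the three main computations of [1].

| Step | In [1] | Here |
|---|---|---|
| Moduli of the constraint vector | Solve for the Lax matrix, invert a Cauchy matrix, and sum by the residue theorem | One block determinant (Lemma 2) |
| Hamiltonian | Take the trace of the Lax matrix and apply the residue theorem again | A squared length (Lemma 1), and two values of a resolvent |
| $\{\theta_j,\theta_l\}=0$ | Use the vector field of the dual Hamiltonian, compensating gauge transformations and auxiliary observables | An anti-symplectic involution |

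We use linear algebra and the general reduction theorem that defines the reduced bracket. No lemma of [1] or [2] is assumed. The conditions $\Lambda_a\Lambda_b\neq\alpha^2$, needed in [1] to solve for the Lax matrix, are not needed here, and $u,v$ are arbitrary.

The proof occupies Sections 3–5. Section 6 is a supplement that recovers the exact range of the coordinates, known from [2]. Density of the coordinate domain is not part of the theorems of [1]. It is proved in [2], and we do not reprove it.

### Sources of the ideas

The setting and coordinates are those of [1]. Comparing characteristic polynomials under a rank-one perturbation is standard in these reductions; see [4] and [3, §3.2]. Lemma 1 is essentially the trace of a matrix equation that appears in the opposite gauge in [6] and [3, §3.1]. Here it is used to compute the dual Hamiltonian.

It is classical that the fixed set of an anti-symplectic involution is Lagrangian. In type $A$, a reality argument for the symplectic form appears in [7], and eigenvalue flows and anti-symplectic involutions appear in [5]. Complex conjugation also occurs in [1], as a symmetry of the constraint equation.

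## 2. Setting and statement

### The reduction

Fix $n\ge1$, $\mu>0$ and $u,v\in\mathbb R$, and put
$$\alpha=e^{-\mu},\qquad x=e^{-v},\qquad y=e^{-u}.$$
Matrices of size $2n$ are written in $n\times n$ blocks, and scalars stand for multiples of the identity.

Let $\mathcal M=\mathrm{SL}(2n,\mathbb C)$ and $K=\mathrm{SU}(2n)$. Let $K_+\subset K$ be the block-diagonal subgroup, and let $B\subset\mathcal M$ be the upper triangular subgroup with positive diagonal. Each $g\in\mathcal M$ factors uniquely as
$$g=kb=b_Lk_R,\qquad k,k_R\in K,\quad b,b_L\in B.$$

On $\mathfrak{sl}(2n,\mathbb C)=\mathfrak k\oplus\mathfrak b$ put $\langle X,Y\rangle=\operatorname{Im}\operatorname{tr}XY$ and $R=\frac12(P_{\mathfrak k}-P_{\mathfrak b})$, where $P_{\mathfrak k},P_{\mathfrak b}$ are the two projections. The Heisenberg double [10] is the real symplectic manifold $\mathcal M$ with bracket
$$\{\varphi,\psi\}=\langle\nabla\varphi,R\nabla\psi\rangle+\langle\nabla'\varphi,R\nabla'\psi\rangle. \tag{1}$$
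Here $\langle X,\nabla\varphi(g)\rangle=\frac{d}{dt}\big|_{0}\varphi(e^{tX}g)$ and $\nabla'\varphi=g^{-1}(\nabla\varphi)g$.

Fix $\hat v\in\mathbb C^n$ with $|\hat v|^2=\alpha^2(\alpha^{-2n}-1)$, and put $\hat w=(\hat v,0)\in\mathbb C^{2n}$. Let $\sigma$ be the unique upper triangular matrix with positive diagonal such that
$$\sigma\sigma^\dagger=\alpha^2+\hat v\hat v^\dagger .$$
The constraint surface $\mathcal M_0$ consists of those $g$ for which
$$b=\begin{pmatrix}x&\beta\\0&x^{-1}\end{pmatrix},\qquad b_L=\begin{pmatrix}y^{-1}\sigma&\chi\\0&y\end{pmatrix} \tag{2}$$
for some matrices $\beta,\chi$. Define
$$w=k^\dagger\hat w,\qquad \Phi_1=\tfrac12\operatorname{tr}(k^\dagger IkI),\qquad I=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

The gauge group consists of the pairs $(\eta_L,\eta_R)\in K_+\times K_+$ with $\eta_L\hat w=\gamma\hat w$ for some scalar $\gamma$. It acts on $\mathcal M_0$ by $g\mapsto\eta_Lg\eta_R^{-1}$. Thus
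$$k\mapsto\eta_Lk\eta_R^{-1},\qquad b\mapsto\eta_Rb\eta_R^{-1},\qquad w\mapsto\gamma^{-1}\eta_Rw,$$
and $\Phi_1$ is invariant.

### The coordinates

Call $g\in\mathcal M_0$ *standard* if $\beta=\operatorname{diag}(\beta_1,\dots,\beta_n)$ with $\beta_1>\dots>\beta_n>0$. Whenever $\beta$ has distinct positive singular values, the singular value decomposition gives a gauge transformation to a standard point. Locally it can be chosen smoothly.

At a standard point, $bb^\dagger$ is the direct sum of the $2\times2$ matrices
$$\begin{pmatrix}x^2+\beta_j^2&\beta_j/x\\ \beta_j/x&x^{-2}\end{pmatrix}.$$
Their eigenvalues are $\Lambda_j=e^{2\lambda_j}$ and $\Lambda_{n+j}=e^{-2\lambda_j}$, where $2\cosh2\lambda_j=\beta_j^2+2\cosh2v$. So standard matrices $b$ correspond bijectively to tuples $\lambda_1>\dots>\lambda_n>|v|$.

The unit eigenvectors are $(\Gamma_j,\Sigma_j)$ and $(\Sigma_j,-\Gamma_j)$, with $\Gamma_j,\Sigma_j>0$. The lower right entry gives $\Sigma_j^2\Lambda_j+\Gamma_j^2\Lambda_j^{-1}=x^{-2}$. Hence
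$$\Sigma_j^2=h(\Lambda_j),\quad \Gamma_j^2=h(\Lambda_{n+j}),\qquad h(z)=\frac{x^{-2}-z^{-1}}{z-z^{-1}}=\frac{x^{-2}-1}{2(z-1)}+\frac{x^{-2}+1}{2(z+1)}. \tag{3}$$
Write $\Gamma,\Sigma,\Lambda$ for the corresponding diagonal matrices, and set
$$\rho=\begin{pmatrix}\Gamma&\Sigma\\ \Sigma&-\Gamma\end{pmatrix}=\rho^\dagger=\rho^{-1},\qquad \tilde w=\rho w.$$
Then
$$G:=gg^\dagger=b_Lb_L^\dagger=(k\rho)\Lambda(k\rho)^\dagger,\qquad \tilde w=(k\rho)^\dagger\hat w. \tag{4}$$
So $\tilde w$ lists the components of $\hat w$ in an eigenbasis of $G$.

Call a point *regular* if it is gauge equivalent to a standard point with all $\tilde w_a\ne0$. Regular points form an open subset of $\mathcal M_0$. Let $M^\circ$ be its quotient by the gauge group, and define
$$\theta_j=\arg\big(\overline{\tilde w_j}\,\tilde w_{n+j}\big)\in\mathbb R/2\pi\mathbb Z .$$

A gauge transformation between standard points preserves $\beta$, so it has $\eta_R=\operatorname{diag}(\tau,\tau)$ with $\tau$ diagonal. This commutes with $\rho$, so $\tilde w\mapsto\gamma^{-1}\eta_R\tilde w$. Hence $\lambda$ and $\theta$ are well defined on $M^\circ$. The same formula shows that a gauge transformation fixing a regular point is a scalar pair $(\gamma,\gamma)$.

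The reduced bracket is defined by the Poisson–Lie reduction theorem ([9]; see [3, §2.2] for this action). The constraints (2) fix the momentum map of the $K_+\times K_+$ action. Since the gauge group acts freely on the regular set modulo scalar pairs, that theorem says:

> The regular set is a submanifold of $\mathcal M$. Its quotient $M^\circ$ is a symplectic manifold, whose form pulls back to the restriction of the form of $\mathcal M$. Flows of invariant Hamiltonians project to the flows of the reduced Hamiltonians.

### The theorem

**Theorem** (Fehér–Marshall). *The following hold on $M^\circ$.*

**(a)** *The vector $\lambda$ lies in*
$$\mathcal D=\{\lambda\in\mathbb R^n:\ \lambda_j-\lambda_{j+1}>\mu\ \ (j<n),\quad \lambda_n>\max(|u|,|v|)\}.$$

**(b)** *The Hamiltonian is*
$$\begin{aligned}\Phi_1=V(\lambda)+e^{v-u}\sum_{j=1}^n&\frac{\cos\theta_j}{\cosh^2\lambda_j}\Big[1-\frac{\sinh^2v}{\sinh^2\lambda_j}\Big]^{1/2}\Big[1-\frac{\sinh^2u}{\sinh^2\lambda_j}\Big]^{1/2}\\ &\times\prod_{l\ne j}\Big[1-\frac{\sinh^2\mu}{\sinh^2(\lambda_j-\lambda_l)}\Big]^{1/2}\Big[1-\frac{\sinh^2\mu}{\sinh^2(\lambda_j+\lambda_l)}\Big]^{1/2},\end{aligned}$$
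*where*
$$\begin{aligned}V=n+\frac{e^{v-u}}{\sinh^2\mu}\bigg(&\sinh v\sinh u\prod_{j=1}^n\Big[1-\frac{\sinh^2\mu}{\sinh^2\lambda_j}\Big]\\ &-\cosh v\cosh u\prod_{j=1}^n\Big[1+\frac{\sinh^2\mu}{\cosh^2\lambda_j}\Big]+\cosh(v-u)\bigg).\end{aligned}$$

**(c)** *The map $(\lambda,\theta)$ is a diffeomorphism onto an open subset of $\mathcal D\times(\mathbb R/2\pi\mathbb Z)^n$, and*
$$\{\lambda_j,\lambda_l\}=0,\qquad\{\theta_j,\lambda_l\}=\delta_{jl},\qquad\{\theta_j,\theta_l\}=0.$$

Parts (c) and (b) are Theorems 3.2 and 3.3 of [1], and $M^\circ$ contains the open set used there. Part (a) ensures that every radicand in (b) is positive.

By (4), the deformed Sutherland Hamiltonians $F_l=\frac1{2l}\operatorname{tr}(bb^\dagger)^l$ equal $\frac1l\sum_j\cosh2l\lambda_j$. So $(\lambda,\theta)$ are their action-angle variables.

## 3. Two identities

**Lemma 1.** *Everywhere on $\mathcal M_0$,*
$$\Phi_1=n-\frac{2}{1-\alpha^2}\sum_{j=1}^n|w_{n+j}|^2 .$$

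*Proof.* Let $\|\cdot\|$ be the Hilbert–Schmidt norm. The blocks of any unitary matrix $U$ satisfy
$$\|U_{12}\|^2=\|U_{21}\|^2=n-\|U_{11}\|^2=n-\|U_{22}\|^2.$$
In particular $\Phi_1=n-2\|k_{12}\|^2$.

The lower left blocks of $kb=b_Lk_R$ and of $k^\dagger b_L=bk_R^\dagger$ read
$$x\,k_{21}=y\,(k_R)_{21},\qquad y^{-1}(k_{12})^\dagger\sigma=x^{-1}\big((k_R)_{12}\big)^\dagger .$$
Taking norms gives $\|(k_{12})^\dagger\sigma\|=\|k_{21}\|=\|k_{12}\|$. Since $\sigma\sigma^\dagger=\alpha^2+\hat v\hat v^\dagger$, this says
$$(1-\alpha^2)\|k_{12}\|^2=|(k_{12})^\dagger\hat v|^2.$$
Finally, $(k_{12})^\dagger\hat v$ is the lower half of $w$. ∎

For the second identity, let $\chi$ be any $n\times n$ matrix and let $b_L$ be as in (2). Then
$$G=b_Lb_L^\dagger=\begin{pmatrix}y^{-2}(\alpha^2+\hat v\hat v^\dagger)+\chi\chi^\dagger&y\chi\\ y\chi^\dagger&y^2\end{pmatrix}. \tag{5}$$
Define
$$\begin{aligned}D(z)&=z^{-n}\det(z-G),& m(z)&=\hat w^\dagger(z-G)^{-1}\hat w,\\ q(\zeta)&=\det(\zeta-\chi\chi^\dagger),& r(\zeta)&=\hat v^\dagger\operatorname{adj}(\zeta-\chi\chi^\dagger)\,\hat v,\end{aligned}$$
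where $\operatorname{adj}$ is the adjugate.

**Lemma 2.** *With $\zeta=z+\alpha^2z^{-1}-y^2-\alpha^2y^{-2}$,*
$$D(z)=q(\zeta)+(z^{-1}-y^{-2})\,r(\zeta),\qquad D(z)\,m(z)=(1-y^2z^{-1})\,r(\zeta). \tag{6}$$

*Proof.* The lower right block of $z-G+t\hat w\hat w^\dagger$ is the scalar $z-y^2$. Taking its Schur complement gives
$$z^{-n}\det(z-G+t\hat w\hat w^\dagger)=\det\Big(\zeta-\chi\chi^\dagger+(1-y^2z^{-1})(t-y^{-2})\,\hat v\hat v^\dagger\Big).$$
Apply $\det(A+t\xi\xi^\dagger)=\det A+t\,\xi^\dagger(\operatorname{adj}A)\xi$ to both sides, and compare the coefficients of $1$ and $t$. ∎

Now let $g$ be standard. Put
$$c=z+\frac1z,\qquad s=\frac z{\alpha^2}+\frac{\alpha^2}z,\qquad c_j=2\cosh2\lambda_j,\qquad p(c)=\prod_{j=1}^n(c-c_j).$$
By (4), $D(z)=p(c)$. The substitution $z\mapsto\alpha^2/z$ fixes $\zeta$ and exchanges $c$ with $s$. Apply it to the first identity in (6) and subtract:
$$p(s)-p(c)=(\alpha^{-2}z-z^{-1})\,r(\zeta).$$
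Since $s-c=(1-\alpha^2)(\alpha^{-2}z-z^{-1})$, we obtain
$$r(\zeta)=(1-\alpha^2)\,\frac{p(s)-p(c)}{s-c}. \tag{7}$$
The second identity in (6), together with (4), now gives
$$\sum_{a=1}^{2n}\frac{|\tilde w_a|^2}{z-\Lambda_a}=m(z)=(1-\alpha^2)\,\frac{1-y^2z^{-1}}{p(c)}\cdot\frac{p(s)-p(c)}{s-c}. \tag{8}$$

The last quotient is a polynomial in $c$ and $s$. At $c=c_j$ it equals $\prod_{l\ne j}(s-c_l)$. Write
$$|\tilde w_j|^2=(1-\alpha^2)W_j^+,\qquad |\tilde w_{n+j}|^2=(1-\alpha^2)W_j^-.$$
Compare the two sides of (8) at the simple pole $z=e^{\pm2\lambda_j}$, where $s=2\cosh2(\lambda_j\pm\mu)$. Using $dc/dz=1-z^{-2}$, we get
$$\begin{aligned}W_j^\pm&=\frac{z-y^2}{z-z^{-1}}\prod_{l\ne j}\frac{s-c_l}{c_j-c_l}\\ &=e^{\pm\lambda_j-u}\,\frac{\sinh(\lambda_j\pm u)}{\sinh2\lambda_j}\prod_{l\ne j}\frac{\sinh(\lambda_j-\lambda_l\pm\mu)\,\sinh(\lambda_j+\lambda_l\pm\mu)}{\sinh(\lambda_j-\lambda_l)\,\sinh(\lambda_j+\lambda_l)}.\end{aligned} \tag{9}$$

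## 4. The Hamiltonian

**Proof of (a).** We already know that $\lambda_n>|v|$. By (5), $G$ has the scalar $y^2$ as an $n\times n$ principal block. The min–max principle places $y^2$ between the two middle eigenvalues $e^{\pm2\lambda_n}$ of $G$, so $\lambda_n\ge|u|$. The inequality is strict by (9), because $W_n^\pm\ne0$.

Suppose that $\lambda_{j-1}-\lambda_j\le\mu$ for some $j$, and take the least such $j$. In formula (9) for $W_j^+$, the factor with $l=j-1$ is nonpositive and all other factors are positive. This contradicts $W_j^+>0$. ∎

**Proof of (b).** Insert $w_{n+j}=\Sigma_j\tilde w_j-\Gamma_j\tilde w_{n+j}$ into Lemma 1 and use (3):
$$\Phi_1=V+4\sum_{j=1}^n\Gamma_j\Sigma_j\sqrt{W_j^+W_j^-}\,\cos\theta_j,\qquad V:=n-\frac2{1-\alpha^2}\sum_{a=1}^{2n}h(\Lambda_a)|\tilde w_a|^2 .$$
By (3), (9) and the identity $\sinh(a+b)\sinh(a-b)=\sinh^2a-\sinh^2b$,
$$\Gamma_j^2\Sigma_j^2=e^{2v}\,\frac{\sinh^2\lambda_j-\sinh^2v}{\sinh^22\lambda_j},$$
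$$W_j^+W_j^-=e^{-2u}\,\frac{\sinh^2\lambda_j-\sinh^2u}{\sinh^22\lambda_j}\prod_{l\ne j}\prod_{\pm}\Big[1-\frac{\sinh^2\mu}{\sinh^2(\lambda_j\pm\lambda_l)}\Big].$$
Since $\sinh^22\lambda_j=4\sinh^2\lambda_j\cosh^2\lambda_j$, the coefficient of $\cos\theta_j$ is as stated.

For the potential, the partial fractions in (3) give
$$V=n+\frac{(x^{-2}-1)\,m(1)+(x^{-2}+1)\,m(-1)}{1-\alpha^2}.$$
At $z=\pm1$ we have $c=\pm2$ and $s-c=\pm4\sinh^2\mu$. So (8) gives
$$\frac{m(1)}{1-\alpha^2}=\frac{1-y^2}{4\sinh^2\mu}\bigg(\prod_j\Big[1-\frac{\sinh^2\mu}{\sinh^2\lambda_j}\Big]-1\bigg),$$
$$\frac{m(-1)}{1-\alpha^2}=-\frac{1+y^2}{4\sinh^2\mu}\bigg(\prod_j\Big[1+\frac{\sinh^2\mu}{\cosh^2\lambda_j}\Big]-1\bigg).$$
The stated formula for $V$ follows from
$$(x^{-2}-1)(1-y^2)=4e^{v-u}\sinh v\sinh u,\qquad (x^{-2}+1)(1+y^2)=4e^{v-u}\cosh v\cosh u. \qquad ∎$$

## 5. The Darboux property

We prove (c) in four steps.

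**Step 1: $(\lambda,\theta)$ is injective on $M^\circ$.** Let $g,g'$ be standard regular points with the same $\lambda$ and $\theta$. They have the same $b$, and by (7) and (6) the same $r$ and $q$.

Thus $\chi\chi^\dagger$ and $\chi'\chi'^\dagger$ have the same eigenvalues, with multiplicities. Since $r/q=\hat v^\dagger(\zeta-\chi\chi^\dagger)^{-1}\hat v$, the projections of $\hat v$ to corresponding eigenspaces have equal lengths. Hence some unitary $U_1$ fixes $\hat v$ and conjugates $\chi\chi^\dagger$ to $\chi'\chi'^\dagger$. By polar decomposition, $\chi'=U_1\chi U_2^\dagger$ with $U_2$ unitary.

Let $\eta\in K_+$ be a scalar multiple of $\operatorname{diag}(U_1,U_2)$. Then $(\eta,1)$ is a gauge transformation, and $\eta G\eta^\dagger=G'$ by (5). So we may assume $G=G'$.

As $G$ has simple spectrum, (4) gives $k'\rho=k\rho T$ with $T\in K$ diagonal, and $\tilde w'=T^{-1}\tilde w$. Equality of the angles forces $T=\operatorname{diag}(\tau,\tau)$. This matrix commutes with $\rho$ and $b$. Hence $g'=gT$, which is gauge equivalent to $g$.

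**Step 2: the flow of $\lambda_j$ translates $\theta_j$.** On the open subset of $\mathcal M$ where $G=gg^\dagger$ has simple spectrum, extend $\lambda_j$ as half the logarithm of the $j$-th largest eigenvalue of $G$. This function is smooth and $K\times K$-invariant. Let $E_j$ be the corresponding spectral projection.

Along $e^{tX}g$ we have $\dot G=XG+GX^\dagger$, so $\dot\lambda_j=\operatorname{Re}\operatorname{tr}(E_jX)$. Therefore
$$\nabla\lambda_j=Z:=i\big(E_j-\tfrac1{2n}\big)\in\mathfrak k.$$
Also $\nabla'\lambda_j=g^{-1}Zg\in\mathfrak k$, because $g^{-1}E_jg$ is a spectral projection of $g^\dagger g$. Formula (1) becomes $\{\varphi,\lambda_j\}=\langle\nabla\varphi,Z\rangle$.

Since $Z$ commutes with $G$, the flow is $g\mapsto e^{tZ}g$. It fixes $b$ and $G$, hence also $b_L$. At a standard point, (4) shows that it acts by
$$\tilde w_a\mapsto e^{it/(2n)}e^{-it\delta_{aj}}\,\tilde w_a .$$
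So the reduced flow is complete on $M^\circ$, fixes $\lambda$, and sends $\theta_l$ to $\theta_l+t\delta_{jl}$. This proves $\{\lambda_l,\lambda_j\}=0$ and $\{\theta_l,\lambda_j\}=\delta_{jl}$.

**Step 3: $\theta\mapsto-\theta$ is anti-symplectic.** Choose a diagonal unitary $\delta$ with $\delta\,\overline{\hat v}=\hat v$. Put
$$\Delta=\operatorname{diag}(\delta,\delta),\qquad \iota(g)=\Delta\,\bar g\,\Delta^{-1}.$$
For real $\hat v$ one can take $\iota$ to be plain complex conjugation.

The map $\iota$ is an involutive group automorphism preserving $K$ and $B$. Its differential therefore commutes with $R$, and it changes the sign of $\operatorname{Im}\operatorname{tr}XY$. By (1), $\iota$ is anti-symplectic.

We have $\delta\bar\sigma\delta^{-1}=\sigma$, because the left side satisfies the conditions that define $\sigma$. So $\iota$ preserves $\mathcal M_0$. It preserves the gauge group because $\Delta\overline{\hat w}=\hat w$. At a standard point it fixes $b$ and sends $\tilde w$ to $\Delta\overline{\tilde w}$. Hence it descends to an anti-symplectic involution of $M^\circ$, which acts by $(\lambda,\theta)\mapsto(\lambda,-\theta)$.

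**Step 4: conclusion.** Let $P=\{\theta_j,\theta_l\}$. Step 3 gives $P\circ\iota=-P$. By Step 1, $\iota$ fixes every point of $M^\circ$ with $\theta=0$, so $P$ vanishes at those points.

The flows of Step 2 preserve the bracket and shift the angles by constants, so they preserve $P$. They carry any point to one with $\theta=0$. Hence $P=0$ everywhere.

The bracket relations show that the differentials of $\lambda_1,\dots,\lambda_n,\theta_1,\dots,\theta_n$ are independent. Thus $(\lambda,\theta)$ is an injective submersion, and so a diffeomorphism onto an open set. This completes the proof of the theorem. ∎

## 6. Supplement: the range of the coordinates

The theorem does not depend on this section. Running Lemma 2 backwards gives the following fact, proved in [2, Theorem 5.6] for $|u|\neq|v|$. In particular, $M^\circ$ is never empty.

**Proposition.** *The image of $(\lambda,\theta)$ is all of $\mathcal D\times(\mathbb R/2\pi\mathbb Z)^n$.*

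*Proof.* Given $\lambda\in\mathcal D$, put $D(z)=p(c)$. Define $r$ by (7), and then $q$ and $m$ by (6). Both $r$ and $q$ are Laurent polynomials in $z$ invariant under $z\mapsto\alpha^2/z$, so they are polynomials in $\zeta$. Letting $z\to\infty$ shows that $q$ is monic of degree $n$ and that $r$ has leading term $|\hat v|^2\zeta^{n-1}$. We construct a matrix $\chi$ with these $q$ and $r$.

The function $m$ is regular at $0$ and vanishes at infinity. Its residues at the $\Lambda_a$ are given by (9), up to the factor $1-\alpha^2$, and they are positive on $\mathcal D$. So $m'<0$ on the real line away from the poles, and
$$q(\zeta)/D(z)=1+y^{-2}m(z)$$
has $2n$ distinct real zeros: one between each two consecutive poles, and one to the left of all poles. These are the roots of the polynomial $z^nq(\zeta)$. They therefore form pairs $z_i^+>z_i^-$, with $z_i^+z_i^-=\alpha^2$, lying over $n$ distinct real roots $\zeta_i$ of $q$.

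At each of these zeros, the function
$$(1-y^2z^{-1})\,\frac{r(\zeta)}{q(\zeta)}=\frac{m}{1+y^{-2}m}$$
has residue $-y^4/m'>0$. With $\kappa_i=r(\zeta_i)/q'(\zeta_i)$, its residues at $z_i^+$ and $z_i^-$ are
$$\kappa_i\,\frac{z_i^+-y^2}{z_i^+-z_i^-}\qquad\text{and}\qquad\kappa_i\,\frac{y^2-z_i^-}{z_i^+-z_i^-}.$$
Adding them gives $\kappa_i>0$. Then $z_i^-<y^2<z_i^+$, and so $\zeta_i=y^{-2}(z_i^+-y^2)(y^2-z_i^-)>0$. The leading terms of $r$ and $q$ give $\sum_i\kappa_i=|\hat v|^2$.

Choose an orthonormal basis in which $\hat v$ has coordinates $\sqrt{\kappa_i}$. Let $\chi$ be diagonal in this basis, with entries $\sqrt{\zeta_i}$. It has the required $q$ and $r$. By Lemma 2, the corresponding $b_L$ has the same singular values as the standard $b$ attached to $\lambda$.

Hence $kb=b_Lk_R$ for some unitary $k,k_R$. Their determinants agree, so a common phase puts both in $K$. The point $g=kb\in\mathcal M_0$ is standard, and it is regular by (9). The flows of Step 2 then give every value of $\theta$. ∎
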